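\documentclass[12pt]{article}

\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Second Order Estimate\\[1mm]
for Degenerate Hessian Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small We give a short proof of the estimate of Dinew-Pli\'s-Zhang for the complex $k$-Hessian equation on a compact K\"ahler manifold, with right hand side $f\geq0$ such that $f^{1/(k-1)}\in\mathcal C^{1,1}$. The case analysis of Chou-Wang and Hou-Ma-Wu is replaced by a one-line inequality, and the estimate follows by adding two differential inequalities.}
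\end{abstract}

\section{Introduction}

Since Yau's solution of the Calabi conjecture \cite{Y}, the bound for the complex Hessian has been a central step in solving fully nonlinear equations on compact complex manifolds. For the Monge-Amp\`ere equation it comes from a brief computation, which uses that the unknown form is positive. When the form may have negative eigenvalues, the known arguments are considerably longer.

Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n$ and let $2\leq k\leq n$. This note concerns the {\it complex Hessian equation}
\begin{equation}\label{eq}
(\om+\ddb u)^k\wedge\om^{n-k}=f\om^n,\qquad f\geq0,\quad \int_Xf\om^n=\int_X\om^n.
\end{equation}
Solutions are required to be {\it admissible}. For $u\in\mathcal C^2$ this means that $(\om+\ddb u)^j\wedge\om^{n-j}\geq0$ for $1\leq j\leq k$.

Hou-Ma-Wu \cite{HMW} bounded $\ddb u$ by the square of the gradient, with a constant involving the $\mathcal C^2$ norm of $f^{1/k}$. From this Dinew-Ko\l odziej \cite{DK2} deduced the solvability of (\ref{eq}) for smooth positive $f$. Dinew-Pli\'s-Zhang \cite{DPZ} then improved the exponent to $1/(k-1)$, and showed by examples that no larger exponent is possible. We give a new proof of their estimate:

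\begin{theorem}[\cite{DPZ}]\label{main}
If $f^{1/(k-1)}\in\mathcal C^{1,1}(X)$, then the admissible solution of (\ref{eq}) satisfies
\begin{equation}\label{est}
\sup_X|\ddb u|\leq C\big(1+\sup_X|\pa u|^2\big).
\end{equation}
The constant $C$ is determined by $n$, $k$, $(X,\om)$, $\|f^{1/(k-1)}\|_{\mathcal C^{1,1}}$, $\osc_Xu$ and a lower bound for the bisectional curvature.
\end{theorem}

The a priori estimate for $\mathcal C^4$ solutions, with $f$ allowed to vanish, is Theorem \ref{apriori} below. Weak solutions are covered by Theorem \ref{weak}.

\smallskip

The proofs in \cite{HMW,DPZ} follow a scheme devised by Chou-Wang \cite{CW} for the real equation. Let $\la_1\geq\dots\geq\la_n$ be the eigenvalues of $\om+\ddb u$. One maximizes $\log\la_1+\varphi(|\pa u|^2)+\psi(u)$, where $\varphi$, $\psi$ and a small parameter $\delta$ are tied by differential inequalities. The cases $\la_n<-\delta\la_1$ and $\la_n\geq-\delta\la_1$ are treated by different arguments. In the second one the indices are further divided into two groups, according to the size of the linearized coefficients. Both divisions recur in \cite{Sz,ZZ,JLZ}; see also \cite{Ly} for further degenerate estimates modelled on this scheme.

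For positive $f$ there are more recent approaches. Guo-Song \cite{GS} estimate the gradient directly, and the complex Hessian by means of Green functions. Huang-Zhang-Zhang \cite{HZZ} obtain a bound which is linear in the gradient. They do not divide the indices, but they keep the two cases, and they use a refined concavity inequality, the second variation of $\la_1$ and the $\mathcal C^0$ compactness of solutions.

\smallskip

Our proof of the a priori estimate needs none of these devices, nor the vanishing of first derivatives at the maximum point. Let $\mu_1\geq\dots\geq\mu_n$ be the eigenvalues of $\ddb u$, let $L=\sum a_p\pa_p\pa_{\bar p}$ be the linearized operator scaled to have trace one, and put $E=\sum a_p\mu_p^2$ and $K=1+\sup_X|\pa u|^2$. After subtracting a constant from $u$, we show that wherever $\mu_1$ is large
\[
L\big(e^{u^2}\mu_1^2\big)\geq 2e^{u^2}\mu_1^2-NKE,\qquad L|\pa u|^2\geq E-CK,
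\]
the first inequality being understood for a function touching $\mu_1$ from below. The term $E$ cancels in $L(e^{u^2}\mu_1^2+NK|\pa u|^2)$, and (\ref{est}) follows. The new point is inequality (\ref{key}), which controls the third order loss by $E$ for all indices and all admissible eigenvalues at once.

The remaining ingredients are known. Adding a multiple of $|\pa u|^2$ is Bernstein's method. We differentiate the equation, and select the useful third order terms, as in \cite{HMW}. The derivatives of $f$ are absorbed as in \cite{DPZ}, by an idea which for $k=n$ goes back to Guan \cite{G} and B\l ocki \cite{B}. A power of a weighted eigenvalue is also used to absorb a gradient term in \cite[Section 5]{JLZ}, there after the case analysis.

\section{Preliminaries}

We write $\sigma_j$ for the $j$-th elementary symmetric polynomial on $\mathbb R^n$, with $\sigma_0=1$. The symbols $(\la|p)$ and $(\la|pq)$ denote $\la$ with the indicated entries deleted. For $2\leq k\leq n$ one has the identities
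\begin{equation}\label{euler}
\sum_p\sigma_{k-1}(\la|p)=(n-k+1)\sigma_{k-1}(\la),\qquad \sum_p\la_p\sigma_{k-1}(\la|p)=k\sigma_k(\la),
\end{equation}
\begin{equation}\label{diff}
\sigma_{k-1}(\la|p)-\sigma_{k-1}(\la|1)=(\la_1-\la_p)\,\sigma_{k-2}(\la|1p),\qquad p\neq1.
\end{equation}
Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. If $\sigma_1(\la),\dots,\sigma_k(\la)\geq0$, then $\la+\ep(1,\dots,1)\in\Gamma_k$ for all $\ep>0$. Thus $u$ is admissible exactly when the eigenvalues of $\om+\ddb u$ lie in $\overline\Gamma_k$. We use four textbook properties of $\la\in\Gamma_k$ (see \cite{W}).

\begin{enumerate}
\item $\sigma_{k-1}(\la|p)\geq0$ and $\sigma_{k-2}(\la|pq)\geq0$ for $p\neq q$.
\item $|\la|\leq\sigma_1(\la)$, because $\sigma_1^2=|\la|^2+2\sigma_2$.
\item (Newton's inequalities) The quotients $\sigma_j/\sigma_{j-1}$ decrease for $j=1,\dots,k$. Multiplying those with $j\geq2$ gives $\sigma_k/\sigma_{k-1}\leq(\sigma_k/\sigma_1)^{1/(k-1)}$.
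\item (Concavity of $\log\sigma_k$) For every $t\in\mathbb C^n$,
\[
\sum_{p\neq q}\sigma_{k-2}(\la|pq)\,t_p\bar t_q\leq\frac{1}{\sigma_k(\la)}\Big|\sum_p\sigma_{k-1}(\la|p)\,t_p\Big|^2.
\]
\end{enumerate}
The first two extend to $\overline\Gamma_k$ by continuity. We also need Glaeser's classical inequality.

\begin{lemma}\label{glaeser}
If $h\geq0$ on $X$ and $\|h\|_{\mathcal C^{1,1}}\leq B$, then the Riemannian gradient of $h$ satisfies $|Dh|^2\leq2Bh$.
\end{lemma}

\begin{proof}
Taylor's formula along the geodesic leaving $x$ in the direction $-Dh(x)$ gives $0\leq h(x)-t|Dh(x)|+Bt^2/2$ for all $t\geq0$. Take $t=|Dh(x)|/B$.
\end{proof}

The next statement collects the standard existence, uniqueness and stability theory (\cite{DK1,DK2,DL,Lu}, and \cite{Y,K} for $k=n$). It serves only to pass to weak solutions, and plays no part in the proof of the a priori estimate.

\begin{theorem}\label{known}
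For bounded $f$, equation (\ref{eq}) has a unique continuous admissible weak solution $u_f$ with $\sup_Xu_f=0$. It is smooth if $f$ is smooth and positive. For each $M$ the family $\{u_f:f\leq M\}$ is relatively compact in $\mathcal C^0(X)$, and $u_{f_j}\to u_f$ uniformly whenever $f_j\to f$ uniformly.
\end{theorem}

\noindent{\bf Notation}. Norms and eigenvalues are taken with respect to $\om=ig_{p\bar q}\,dz^p\wedge d\bar z^q$, and the $\mathcal C^{1,1}$ norm is defined by its Levi-Civita connection. Subscripts on functions denote ordinary partial derivatives, and $|\pa u|^2=g^{p\bar q}u_pu_{\bar q}$. At the center of holomorphic normal coordinates we have $g_{p\bar q}=\delta_{pq}$, $dg_{p\bar q}=0$ and $R_{j\bar lp\bar q}=-\pa_p\pa_{\bar q}g_{j\bar l}$. We fix $C_0\geq0$ such that $R(\xi,\bar\xi,\eta,\bar\eta)\geq-C_0|\xi|^2|\eta|^2$ for all $(1,0)$-vectors $\xi,\eta$.

\section{The main estimate}

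The precise form of the a priori estimate is as follows.

\begin{theorem}\label{apriori}
Let $u\in\mathcal C^4(X)$ be an admissible solution of (\ref{eq}), where $f\geq0$ and $\|f^{1/(k-1)}\|_{\mathcal C^{1,1}}\leq B$. Then (\ref{est}) holds with $C$ depending only on $n$, $k$, $B$, $C_0$ and $\osc_Xu$.
\end{theorem}

As in \cite{DPZ}, it implies the regularity of weak solutions. In particular (\ref{est}) holds for them too.

\begin{theorem}\label{weak}
If $\|f^{1/(k-1)}\|_{\mathcal C^{1,1}}\leq B$, then $u_f$, $\pa u_f$ and $\ddb u_f$ are bounded in $L^\infty$ by a constant depending only on $(X,\om)$, $k$ and $B$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{weak}]
In place of a blow-up we use the compactness argument of \cite[Lemma 2.4]{JLZ}. Fix $B'$ and let $\mathcal S$ be the set of all $u_f$ with $f$ smooth, positive and $\|f^{1/(k-1)}\|_{\mathcal C^{1,1}}\leq B'$. Write $\|\cdot\|$ for the supremum norm. By Theorem \ref{known}, $\mathcal S$ is bounded in this norm and contains a finite $\ep$-net for each $\ep\in(0,1)$. Given $u\in\mathcal S$, pick $v$ in the net with $\|u-v\|\leq\ep$. Apply to $\phi=u-v$ the interpolation inequality $\|\pa\phi\|^2\leq C\|\phi\|(\|\phi\|+\|\Delta\phi\|)$, which is the rescaled gradient estimate for the Poisson equation. Together with Theorem \ref{apriori} it gives
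\[
\|\pa u\|^2\leq2\|\pa v\|^2+2C\ep\big(1+\|\Delta v\|+\|\Delta u\|\big)\leq C_\ep+C'\ep\|\pa u\|^2,
\]
where $C'$ is independent of $\ep$ and both $C'$ and $C_\ep$ are independent of $u$. Taking $\ep$ small we bound $\pa u$, and hence $\ddb u$, uniformly on $\mathcal S$.

Now let $f$ be as in the statement. Mollify $f^{1/(k-1)}$ using a partition of unity, add small positive constants, and multiply by factors tending to $1$ to restore the integral condition. This produces smooth positive $f_j$, converging uniformly to $f$, with $u_{f_j}\in\mathcal S$ for some $B'=B'(X,\om,B)$. Then $u_{f_j}\to u_f$ uniformly, and the bounds pass to the limit in the sense of distributions.
\end{proof}

\noindent We turn to the estimate itself.

\begin{proof}[Proof of Theorem \ref{apriori}]
Adding a constant to $u$, we may assume that $\sup_Xu=-4(C_0+1)$. Put
\[
K=1+\sup_X|\pa u|^2,\qquad N=8\sup_Xu^4e^{u^2},
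\]
so that $N$ depends only on $C_0$ and $\osc_Xu$. Let $\mu_1\geq\dots\geq\mu_n$ be the eigenvalues of $\ddb u$, let $\la_p=1+\mu_p$, and let $x_0$ be a maximum point of the continuous function
\[
G=e^{u^2}\max(\mu_1,0)^2+NK|\pa u|^2.
\]
It suffices to prove that $\mu_1(x_0)\leq CK$. Indeed, with larger constants this gives $G\leq CK^2$ and hence $\mu_1\leq CK$ on $X$, while $|\la|\leq n(1+\mu_1)$ by property 2. We may therefore assume that $\mu_1(x_0)\geq C_1$, where $C_1=C_1(n,k,B)\geq1$ is chosen in Step 1.

Take normal coordinates at $x_0$ in which $u_{p\bar q}(x_0)=\mu_p\delta_{pq}$, and let $w=u_{1\bar1}/g_{1\bar1}$. Near $x_0$ we have $0<w\leq\mu_1$, with $w=\mu_1$ at $x_0$. So the $\mathcal C^2$ function $e^{u^2}w^2+NK|\pa u|^2$ has a local maximum at $x_0$. Let $F$ denote the $\mathcal C^2$ function $\sigma_k(\la)=\binom nkf$. From now on all expressions are evaluated at $x_0$. Set
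\[
T=\sum_p\sigma_{k-1}(\la|p),\qquad Q=\sum_{p\neq q}\sigma_{k-2}(\la|pq)\,u_{p\bar p1}\overline{u_{q\bar q1}}.
\]
Since $F$ is the sum of the principal $k\times k$ minors of $(\delta_{pq}+g^{q\bar l}u_{p\bar l})$, differentiation gives
\begin{align}
F_j&=\sum_p\sigma_{k-1}(\la|p)\,u_{p\bar pj},\label{d1}\\
F_{1\bar1}&=\sum_p\sigma_{k-1}(\la|p)\big(u_{p\bar p1\bar1}+R_{1\bar1p\bar p}\,\mu_p\big)+Q-\sum_{p\neq q}\sigma_{k-2}(\la|pq)\,|u_{p\bar q1}|^2.\label{d2}
\end{align}

\medskip
\noindent{\bf Step 1: the right hand side.} Suppose that $\la\in\Gamma_k$. (The boundary of the cone, which occurs only at zeros of $f$, is treated at the end.) We claim that
\begin{equation}\label{rhs}
T>0,\qquad 2kF\leq T,\qquad|\pa F|\leq T,\qquad Q-F_{1\bar1}\leq T.
\end{equation}
The function $h=f^{1/(k-1)}$ is positive and $\mathcal C^2$ near $x_0$. We have $\pa F=(k-1)(F/h)\,\pa h$, and by property 4 and (\ref{d1}),
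\[
Q-F_{1\bar1}\leq\frac{|F_1|^2}{F}-F_{1\bar1}=(k-1)\frac Fh\left(\frac{|h_1|^2}{h}-h_{1\bar1}\right).
\]
In view of Lemma \ref{glaeser}, each of $2kF$, $|\pa F|$ and $Q-F_{1\bar1}$ is thus at most $C(k,B)F/h$. On the other hand $T\geq\sigma_{k-1}>0$ and $\sigma_1\geq\mu_1$, so property 3 gives $F/h\leq C(n,k)\,\mu_1^{-1/(k-1)}T$. This proves (\ref{rhs}) when $C_1$ is large enough.

\medskip
\noindent{\bf Step 2: the linearized operator.} Define nonnegative numbers
\[
a_p=\frac{\sigma_{k-1}(\la|p)}{T},\qquad b_1=0,\qquad b_p=\frac{\sigma_{k-2}(\la|1p)}{T}\quad(p>1),\qquad E=\sum_pa_p\mu_p^2,
\]
and let $Lv=\sum_pa_pv_{p\bar p}$. Then $\sum_pa_p=1$, and $Lu=kF/T-1$ by (\ref{euler}). Hence $-1\leq Lu\leq-1/2$, and our normalization of $u$ yields
\begin{equation}\label{Lu}
L(u^2/2)=uLu+\sum_pa_p|u_p|^2\geq2C_0+2+\sum_pa_p|u_p|^2.
\end{equation}
Next, (\ref{d1}), (\ref{rhs}) and the inequality $2|\pa u|\leq K$ give
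\begin{equation}\label{Lgrad}
\begin{split}
L|\pa u|^2&=E+\sum_{j,p}a_p|u_{jp}|^2+\frac2T\,{\rm Re}\sum_jF_ju_{\bar j}+\sum_{j,l,p}a_pR_{j\bar lp\bar p}\,u_{\bar j}u_l\\
&\geq E-(C_0+1)K.
\end{split}
\end{equation}
Finally, $w_p=u_{p\bar11}$ and $w_{p\bar p}=u_{p\bar p1\bar1}+R_{1\bar1p\bar p}\,\mu_1$. Keeping only the terms with $q=1$ in the last sum of (\ref{d2}), and using (\ref{rhs}), we get
\[
Lw\geq\sum_pb_p|w_p|^2+\sum_pa_pR_{1\bar1p\bar p}(\mu_1-\mu_p)-1.
\]
The curvature sum is at least $-C_0(\mu_1-Lu)\geq-2C_0\mu_1$. As $w=\mu_1\geq1$, it follows that
\begin{equation}\label{Lw}
L\log w\geq-\sum_pd_p\,|(\log w)_p|^2-2C_0-1,\qquad\text{where }\ d_p=\max(a_p-\mu_1b_p,\,0)\leq a_p.
\end{equation}

\medskip
\noindent{\bf Step 3: the third order term.} By (\ref{diff}) we have $a_p-a_1=(\mu_1-\mu_p)b_p$, and in particular $a_1\leq a_p$. Whenever $d_p\neq0$, we have $d_p=a_1-\mu_pb_p$ and $\mu_1b_p\leq a_p$. Therefore, for every $p$,
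\begin{equation}\label{key}
\mu_1d_p\leq a_1\mu_1+a_p|\mu_p|\leq2\sqrt{a_pE}.
\end{equation}
By the arithmetic-geometric mean inequality, $2u^2d_p\leq a_p+4u^4E/\mu_1^2$. Put $\ell=\log w+u^2/2$. Then $(\log w)_p=\ell_p-uu_p$, so that
\[
d_p\,|(\log w)_p|^2\leq2d_p|\ell_p|^2+2u^2d_p|u_p|^2\leq2a_p|\ell_p|^2+a_p|u_p|^2+\frac{4u^4E}{\mu_1^2}|u_p|^2.
\]
We insert this in (\ref{Lw}) and add (\ref{Lu}) to obtain
\[
L\ell+2\sum_pa_p|\ell_p|^2\geq1-\frac{4u^4KE}{\mu_1^2}.
\]
Multiplied by $2e^{2\ell}=2e^{u^2}\mu_1^2$, the left hand side becomes $L(e^{2\ell})$. By the choice of $N$,
\begin{equation}\label{Lmain}
L\big(e^{u^2}w^2\big)\geq2e^{u^2}\mu_1^2-NKE.
\end{equation}
Since $x_0$ is a local maximum, (\ref{Lgrad}) and (\ref{Lmain}) give
\[
0\geq L\big(e^{u^2}w^2+NK|\pa u|^2\big)\geq2\mu_1^2-(C_0+1)NK^2.
\]
This is the required bound $\mu_1(x_0)\leq CK$.

\medskip
It remains to allow $\la\notin\Gamma_k$ at $x_0$. Let $m\leq k$ be the least positive index with $\sigma_m(\la)=0$. Property 2 shows that $m\geq2$. Replace $k$ by $m$ in the definitions of $F=\sigma_k(\la)$, $T$ and $Q$. Steps 2 and 3 use the equation only through (\ref{rhs}), so it is enough to check (\ref{rhs}) for $m$. We have $T=(n-m+1)\sigma_{m-1}(\la)>0$. The function $F$ is nonnegative and vanishes at $x_0$, so $\pa F=0$ and $F_{1\bar1}\geq0$. Now apply property 4 at $\la+\ep(1,\dots,1)\in\Gamma_m$ with $t_p=u_{p\bar p1}$. On its right hand side the squared sum is $O(\ep^2)$, because $F_1=0$, while the denominator is at least $\ep T$. Letting $\ep\to0$ gives $Q\leq0$. Thus (\ref{rhs}) holds, and the proof is complete.
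\end{proof}

\end{document}
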